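\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Young measures of orientation-preserving maps]{Young measures of orientation-preserving maps:\\ a characterization in the plane and an obstruction in space}
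\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Young measures generated by planar maps with almost everywhere positive Jacobian that are bounded in $W^{1,p}$, $2\le p\le\infty$. They are the gradient Young measures supported in $\{\det\ge0\}$ whose underlying deformation is topologically sense-preserving. Neither the measure nor the deformation is assumed to be nondegenerate. For every $1<p<\infty$ we also characterize the Young measures generated by planar Sobolev homeomorphisms. The proofs combine a nonlinear Beltrami equation with a theorem of Khovanskii and Novikov from projective geometry. In every dimension $d\ge3$ both characterizations are false, already for a homogeneous measure carried by seven matrices. We give applications to approximation in Sobolev spaces and to the relaxation of integral functionals.
\end{abstract}

\maketitle

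\section{Introduction}

A Young measure records the limiting distribution of the values of a weakly convergent sequence. Let $\Omega\subset\R^d$ be a bounded domain. An $L^p$-bounded sequence of matrix fields $(V_j)$ \textbf{generates} the family of probability measures $\nu=(\nu_x)_{x\in\Omega}$ if
\[
\int_\Omega f(x,V_j(x))\dd x\to\int_\Omega\int f(x,A)\dd\nu_x(A)\dd x
\]
for all Carath\'eodory functions $f$ for which the integrands on the left are equiintegrable. Kinderlehrer and Pedregal \cite{KP91,KP94} proved that, for $1<p\le\infty$, the measures generated by $L^p$-bounded sequences of gradients are those with the following properties:
\begin{itemize}
\item[(I)] $\int_\Omega\int|A|^p\dd\nu_x\dd x<\infty$. For $p=\infty$, almost all $\nu_x$ are supported in one compact set.
\item[(II)] The barycenter $[\nu_x]$ equals $\nabla u(x)$ for a Sobolev map $u$, the \textbf{underlying deformation}.
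\item[(III)] For a.e.\ $x$, the inequality $h([\nu_x])\le\int h\dd\nu_x$ holds for all quasiconvex $h\colon\R^{d\times d}\to\R$ with $|h(A)|\le C(1+|A|^p)$. For $p=\infty$ no growth is prescribed.
\end{itemize}

In elasticity, deformations must also be \textbf{orientation-preserving},
\begin{equation}\label{eq:op}
\det\nabla u_j>0\qquad\text{a.e.\ in }\Omega,
\end{equation}
and one wants to know which microstructures remain possible. An evident consequence of \eqref{eq:op} is
\begin{itemize}
\item[(IV)] $\supp\nu_x\subset D:=\{A:\det A\ge0\}$ for a.e.\ $x$.
\end{itemize}
Koumatos, Rindler and Wiedemann \cite{KRW} showed that (I)--(IV) are sufficient when $1<p<d$. Their laminates of infinite order do not exist for $p\ge d$, which is the range where \eqref{eq:op} controls the topological degree. They also leave injectivity aside. We settle both questions in the plane, and we show that the answers do not extend to higher dimensions.

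For $p\ge d$ a global condition appears. A continuous map $u\colon\Omega\to\R^d$ is \textbf{sense-preserving} (cf.\ \cite{TY}) if
\[
\deg(u,U,y)>0\qquad\text{for all open }U\Subset\Omega\text{ and all }y\in u(U)\setminus u(\partial U).
\]
For instance, $(|x|^2,0)$ has nonnegative Jacobian in the unit disc but is not sense-preserving. We add:
\begin{itemize}
\item[(V)] The underlying deformation is sense-preserving.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $2\le p\le\infty$. For a Young measure $\nu$ the following are equivalent:
\begin{itemize}
\item[(i)] $\nu$ is generated by an $L^p$-bounded sequence of gradients satisfying \eqref{eq:op}.
\item[(ii)] $\nu$ satisfies (I)--(V).
\end{itemize}
For $p<\infty$ the sequence in (i) can be taken $p$-equiintegrable.
\end{theorem}

The measure may give positive mass, or full mass, to the singular matrices, and $\nabla u$ may be singular everywhere. This degenerate situation is the main difficulty. It is also the situation in which we shall find a difference between the plane and space.

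For injective maps we can treat all exponents. The test functions are still ordinary quasiconvex functions, but their growth is now restricted only on $D$:
\begin{itemize}
\item[(III$^*$)] For a.e.\ $x$, the inequality $h([\nu_x])\le\int h\dd\nu_x$ holds for all quasiconvex $h\colon\R^{d\times d}\to\R$ with $|h(A)|\le C(1+|A|^p)$ for $A\in D$.
\end{itemize}

\begin{theorem}\label{thm:homeo}
Let $\Omega,\Omega'\subset\R^2$ be bounded domains, $1<p<\infty$ and $\bar u\in W^{1,p}(\Omega;\R^2)$. Let $\Ac$ be the set of sense-preserving homeomorphisms of $\Omega$ onto $\Omega'$ that lie in $\bar u+W^{1,p}_0$. Suppose that $\nu$ satisfies (I) and (II), with $u$ in the $W^{1,p}$-closure of $\Ac$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\nu$ is generated by the gradients of a $W^{1,p}$-bounded sequence in $\Ac$.
\item[(ii)] $\nu$ satisfies (III$^*$) and (IV).
\end{itemize}
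The sequence can be taken to consist of smooth diffeomorphisms with $p$-equiintegrable gradients. For $p\ge2$, (III$^*$) may be replaced by (III).
\end{theorem}

The hypothesis on $u$ is necessary for (i) whenever weak limits of $\Ac$ are strong limits. De Philippis and Pratelli \cite{DP} proved this for all $p$ when $\Omega$ is a bi-Lipschitz image of a square and $\bar u$ is bi-Lipschitz, and they described the closure. For $p\ge2$ the closure consists of the monotone maps, see Iwaniec and Onninen \cite{IO}. In that setting Theorem~\ref{thm:homeo} therefore describes all Young measures generated in $\Ac$.

Both theorems fail in space, even for compactly supported measures over the identity.

\begin{theorem}\label{thm:space}
Let $d\ge3$. There are a set $K\subset D$ of seven matrices and a Lipschitz map $w\colon\R^d\to\R^d$, with $w-\id$ periodic and $\nabla w\in K$ a.e., that have the following property. If $p>d-1$, then no sequence of sense-preserving maps satisfies both
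\[
u_j\rightharpoonup\id\text{ in }W^{1,p}(\Omega;\R^d)\qquad\text{and}\qquad\dist(\nabla u_j,K)\to0\text{ in measure.}
\]
The distribution of $\nabla w$ is thus a homogeneous Young measure that satisfies (I)--(V) and (III$^*$) for every $p$. It is generated neither by orientation-preserving maps bounded in $W^{1,d}$, nor by sense-preserving homeomorphisms bounded in $W^{1,p}$ with $p>d-1$.
\end{theorem}

\begin{remark}
The closest earlier planar results assume uniform nondegeneracy. Astala and Faraco \cite{AF} treated measures supported on $K$-quasiconformal matrices. We take from them the idea of correcting a generating sequence by solving a Beltrami equation. Bene\v sov\'a and Kru\v z\'ik \cite{BKr} treated uniformly bi-Lipschitz sequences, and Bene\v sov\'a and Kampschulte \cite{BKa} uniformly quasiconformal ones, using adapted notions of quasiconvexity. Theorem~\ref{thm:space} builds on \v Sver\'ak's three waves \cite{Sv2}, in the seven-valued form used by Milton \cite{Mi}. Campos Cordero, Kalayanamit and Kristensen \cite{CKK} recently used the rigidity of such waves to disprove sharp $L^\infty$-truncation near compact quasiconvex sets of matrices with at least four rows.
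\end{remark}

Applying Theorem~\ref{thm:main} to $\nu_x=\delta_{\nabla u(x)}$ identifies the closure of the orientation-preserving maps.

\begin{corollary}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $2\le p<\infty$, and let $u\in W^{1,p}(\Omega;\R^2)$ satisfy $\det\nabla u\ge0$ a.e. If $u$ is sense-preserving, then it is a strong $W^{1,p}$-limit of orientation-preserving maps. Otherwise it is not even a weak limit of such maps.
\end{corollary}

A second application concerns relaxation. We write $g^{qc}$ for the quasiconvex envelope of $g$ in the matrix variable, and $\det^-$ for the negative part of the determinant.

\begin{theorem}\label{thm:relax}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $2\le p<\infty$. Let $f$ be a Carath\'eodory function with $c|A|^p-C\le f(x,A)\le C(1+|A|^p)$, where $c>0$. Put $f_k=(f+k\det^-)^{qc}$. Then for $u\in W^{1,p}(\Omega;\R^2)$ the quantity
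\[
\inf\Bigl\{\liminf_{j\to\infty}\int_\Omega f(x,\nabla u_j)\dd x\ :\ u_j\rightharpoonup u\text{ in }W^{1,p},\ \det\nabla u_j>0\text{ a.e.}\Bigr\}
\]
equals $\int_\Omega\sup_kf_k(x,\nabla u)\dd x$ if $u$ is sense-preserving, and $+\infty$ otherwise.
\end{theorem}

Conti and Dolzmann \cite{CD} proved a relaxation theorem for energies that blow up as $\det A\downarrow0$, assuming that the envelope is polyconvex. Theorem~\ref{thm:relax} makes no assumption on the envelope, but it does not cover blow-up.

One half of Theorem~\ref{thm:main} needs only classical facts.

\begin{proof}[Proof of ``(i) $\Rightarrow$ (ii)'' in Theorem~\ref{thm:main}]
The Kinderlehrer--Pedregal Theorem gives (I)--(III), and (IV) holds because $D$ is closed. After subtracting constants we have $u_j\rightharpoonup u$ in $W^{1,2}$. Condition (V) now follows from Lemma~\ref{lem:sense} below.
\end{proof}

For the converse we argue by duality. We must show that a function $F$ which satisfies Jensen's inequality along diffeomorphisms also satisfies it along maps with a small negative part of the Jacobian. Given such a map, we solve a nearby Beltrami equation and obtain a quasiconformal map. The two gradients are close where the original one is nonsingular. Where it is singular they may be far apart, so we build $F$ into the equation in such a way that the energy does not increase. The solution is quasiconformal provided that $F$, restricted to the singular matrices, has a supporting linear function at the origin. This turns out to be a case of a conjecture of Arnold that was proved by Khovanskii and Novikov \cite{KN}. A Lipschitz truncation that respects orientation then yields the exponents above $2$.

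Section~\ref{sc:prelim} collects preliminaries, and Section~\ref{sc:geometry} contains the geometric statement. Theorems~\ref{thm:main} and~\ref{thm:homeo} are proved in Sections~\ref{sc:hom}--\ref{sc:plane}, Theorem~\ref{thm:space} in Section~\ref{sc:space}, and Theorem~\ref{thm:relax} in Section~\ref{sc:relax}. Section~\ref{sc:remarks} comments on the roles of the exponent and the dimension.

\section{Young measures and changes of variables}\label{sc:prelim}

Matrices carry the Frobenius norm, and $D^\circ=\{\det>0\}$. In the plane, $J$ is the rotation by $\pi/2$, $a\times b=Ja\cdot b$, and $Q=(0,1)^2$. We identify $\R^2$ with $\mathbb C$ when convenient.

Let $\Pc_p$ be the space of probability measures on matrices with finite $p$th moment, equipped with the Wasserstein distance $\mathrm d_p$. Convergence in $\Pc_p$ means weak* convergence together with convergence of $p$th moments. The image of $\mu$ under $A\mapsto RAS$ is written $R\mu S$. The \textbf{law} of a matrix field is its distribution with respect to normalized Lebesgue measure on $Q$, or on a period cell.

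We use the usual diagonal argument without further comment. It says that if $\nu^k\to\nu$ weakly* with convergence of the integrals in (I), and each $\nu^k$ has a $p$-equiintegrable generating sequence in some class, then so does $\nu$.

\begin{lemma}\label{lem:sense}
Orientation-preserving maps in $W^{1,d}$ are sense-preserving. Let $v_j$ be sense-preserving with $v_j\rightharpoonup v$ in $W^{1,q}_{\rm loc}$. If $q\ge d$, or if $q>d-1$ and $v$ is continuous, then $v$ is sense-preserving.
\end{lemma}

\begin{proof}
An orientation-preserving $v\in W^{1,d}$ is continuous, and $\deg(v,U,y)=\int_U\rho(v)\det\nabla v\dd x$ for every smooth probability density $\rho$ supported close to $y$, see \cite{FG}. If $y\in v(U)$ and $\rho(y)>0$, this integral is positive.

The degree vanishes outside the convex hull of $v_j(\partial U)$, so $v_j(U)$ lies in this convex hull. For $q\ge d$ this gives local equicontinuity, by the oscillation estimate for monotone functions \cite{FG}. For $q>d-1$, every subsequence has, on almost every sphere about a given point, a further subsequence that converges uniformly. If $v$ is continuous, the convex hull property then gives $v_j(x_j)\to v(x)$ whenever $x_j\to x$. In both cases $v_j\to v$ locally uniformly. Hence, if $x\in U$ and $v(x)\notin v(\partial U)$, then $\deg(v,U,v(x))=\deg(v_j,U,v_j(x))>0$ for large $j$.
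\end{proof}

From here to the end of Section~\ref{sc:plane} we take $d=2$. A map on a planar domain is called \textbf{regular} if it has the form $\Theta\circ\zeta$, where $\zeta$ is a smooth orientation-preserving diffeomorphism and $\Theta$ is holomorphic and nonconstant. Nonconstant $W^{1,2}_{\rm loc}$-solutions of $v_{\bar z}=\beta v_z$ with $\|\beta\|_\infty<1$ have positive Jacobian a.e., and they are regular if $\beta$ is smooth \cite{AIM}. The Beurling transform $\Sc\colon\phi_{\bar z}\mapsto\phi_z$ has norm one on $L^2(\R^2)$. The same is true on a torus, where we let $\Sc$ annihilate constants.

A \textbf{cell map} is an orientation-preserving Lipschitz homeomorphism of $\R^2$ that is the identity outside a compact subset of $Q$. Let $\Hc_p'$ be the closure in $\Pc_p$ of the laws of gradients of cell maps. Define $\Hc_p\subset\Hc'_p$ in the same way, using only those cell maps that are smooth diffeomorphisms.

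As in \cite{CD}, we insert oscillations by composition. Let $\Hc$ be $\Hc_p$ or $\Hc_p'$. Choose cell maps $\chi^1=\id,\chi^2,\dots$ of the corresponding kind whose laws $\mu_i$ are dense in $\Hc$. Let $U$ be a bounded domain. Let $i(x)$ be constant on each of finitely many disjoint closed axis-parallel squares in $U$, and equal to $1$ elsewhere. Fill each square with $m^2$ rescaled copies of $\chi^{i(x)}$, and call the resulting homeomorphism $\chi_m$. For $v\in C^1(U)\cap W^{1,p}(U)$,
\begin{equation}\label{eq:insert}
\bigl(\nabla(v\circ\chi_m)\bigr)_m\text{ is $p$-equiintegrable and generates }\bigl(\nabla v(x)\mu_{i(x)}\bigr)_{x\in U}.
\end{equation}
If $\phi_1,\phi_2,\ldots\in L^1(U)$ have a common constant lower bound, then $i(\cdot)$ can be chosen to make $\int_U\phi_{i(x)}(x)\dd x$ arbitrarily close to $\int_U\inf_i\phi_i\dd x$. Taking $v=\id$ in \eqref{eq:insert} shows that $\Hc$ is convex.

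\begin{lemma}\label{lem:insert}
Let $p<\infty$ and let $\nu$ satisfy (I) on $U$. Suppose that $v_k\in C^1(U)\cap W^{1,p}(U)$, that $(\nabla v_k)$ converges in $L^p$, and that $\mathrm d_p(\nu_x,\nabla v_k(x)\Hc)\to0$ a.e. Then $\nu$ is generated by a $p$-equiintegrable sequence $\nabla(v_k\circ\chi_k)$. Here each $\chi_k$ is a Lipschitz homeomorphism equal to the identity outside a compact subset of $U$, and it is a smooth diffeomorphism if $\Hc=\Hc_p$.
\end{lemma}

\begin{proof}
The distances are at most $\mathrm d_p(\nu_x,\delta_{\nabla v_k(x)})$, so they tend to zero in $L^p(U)$. Use \eqref{eq:insert} with $\phi_i(x)=\mathrm d_p(\nu_x,\nabla v_k(x)\mu_i)^p$, and diagonalize.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $v\in W^{1,2}_{\rm loc}(\R^2;\R^2)$ satisfy $|v_{\bar z}|\le k|v_z|$ with $k<1$. Suppose that $v(x)-Bx$ is periodic with respect to a lattice, where $B\ne0$. Then $B\in D^\circ$ and the law of $\nabla v$ lies in $B\Hc_2$.
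\end{lemma}

\begin{proof}
The number $\det B$ is the mean of $\det\nabla v$, hence positive. Write $v_{\bar z}=\beta v_z$ and let $a_0$ be the mean of $v_z$. Then $v_{\bar z}$ is the fixed point of the contraction $b\mapsto\beta(a_0+\Sc b)$ in $L^2$. Mollifying $\beta$ changes this fixed point arbitrarily little. So we may assume that $v$ is regular. Since $v$ is proper and has degree one, it is then a diffeomorphism.

The map $B^{-1}v$ descends to a diffeomorphism of the torus that is homotopic to the identity, hence smoothly isotopic to it \cite{EE}. Lift the isotopy to maps $w^t$ with $w^0=\id$ and $\nabla w^1=B^{-1}\nabla v$. For $t\in C_c^\infty(Q;[0,1])$ put $\chi_m(x)=m^{-1}w^{t(x)}(mx)$. Then
\[
\nabla\chi_m(x)=(\nabla w^{t(x)})(mx)+O(1/m).
\]
For large $m$, $\chi_m$ is therefore a local diffeomorphism equal to the identity outside $\supp t$, and so it is a diffeomorphism. Let $m\to\infty$, and then let $\{t=1\}$ exhaust $Q$.
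\end{proof}

\section{Geometry of the singular matrices}\label{sc:geometry}

The next proposition describes the boundary behavior of a function that is rank-one convex on one side of the cone $\{\det=0\}$.

\begin{proposition}\label{prop:geometry}
Let $F\colon D^\circ\to\R$ be bounded on bounded sets and convex along all rank-one segments in $D^\circ$. Then:
\begin{itemize}
\item[(i)] $F$ extends continuously to $D$;
\item[(ii)] $F(a\otimes n)$ is convex in $a$ for fixed $n$, and convex in $n$ for fixed $a$;
\item[(iii)] there is a matrix $L$ such that $F(a\otimes n)\ge F(0)+a\cdot Ln$ for all $a,n\in\R^2$.
\end{itemize}
\end{proposition}

For functions that are rank-one convex on all matrices, (iii) follows from the work of Kirchheim and Kristensen \cite{KK}. With only one side available we use the following result instead.

\begin{theorem}[Khovanskii--Novikov {\cite[Theorem~1]{KN}}]\label{thm:KN}
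Let $\Lambda$ be a line in $\R P^3$, and let $Z$ be a nonempty closed set disjoint from $\Lambda$. Suppose that $Z$ meets every plane through $\Lambda$ in a convex set. Suppose also that, for every point of $\Lambda$, the projection of $Z$ from that point has an open convex complement in $\R P^2$. Then $Z$ contains a projective line.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
\step{1} Rank-one convexity makes $F$ continuous in $D^\circ$. Let $E$ be $e_1\otimes e_2$ or $e_2\otimes e_1$. For $B\in D^\circ$, the rank-one lines $(I+tE)B$ and $B(I+tE)$, $t\in\R$, lie entirely in $D^\circ$. So $F$ is Lipschitz along these lines, uniformly on bounded sets of matrices.

Every $R$ in a compact subset of $\mathrm{SL}(2)$ is a product of boundedly many shears $I+tE$ with $|t|\le C|R-I|^{1/2}$. Indeed, for $R$ near $I$ one shear makes the lower left entry comparable to $|R-I|^{1/2}$, and three more reduce the result to $I$. The general case follows by connectedness. Hence
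\begin{equation}\label{eq:shear}
|F(RBS)-F(B)|\le C|B|\bigl(|R-I|+|S-I|\bigr)^{1/2}
\end{equation}
for $B$ in a bounded subset of $D^\circ$ and $R,S$ in a compact subset of $\mathrm{SL}(2)$.

Let $A$ have rank one. The function $\epsilon\mapsto F(A+\epsilon\cof A)$ is convex and bounded on $(0,1)$, so it has a limit at $0$. By the singular value decomposition, matrices $B\to A$ in $D^\circ$ can be written as $R(A+\epsilon\cof A)S$ with $\epsilon\downarrow0$ and $R,S\to I$ in $\mathrm{SL}(2)$. By \eqref{eq:shear}, $F$ has a limit at $A$.

Now let $|B|\le s\le1$. Rotate $B$ to diagonal form, with the larger entry first. Multiply repeatedly by $\diag(2,1/2)$, with a shorter last step, until the first entry equals $s$. The errors in \eqref{eq:shear} sum geometrically, so
\[
\bigl|F(B)-F(\diag(s,s^{-1}\det B))\bigr|\le Cs.
\]
For fixed $s$ the second term converges as $B\to0$. Thus $F$ has a limit at $0$ as well, and (i) follows.

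\step{2} Let $a\times a'\ne0$ and $n\neq0$. For a suitable sign of $\epsilon$, the determinant is a positive constant along the rank-one line $(a+ta')\otimes n+\epsilon a'\otimes Jn$. Letting $\epsilon\to0$ shows that $F((a+ta')\otimes n)$ is convex in $t$. By continuity this holds for all $a,a',n$. The transposed argument completes (ii).

\step{3} For $\epsilon>0$ put
\[
h(a,n)=\epsilon|a||n|+\inf_{t>0}\frac{F(ta\otimes n)-F(0)}{t}.
\]
By (ii), $h$ is finite and sublinear in each variable, and therefore continuous. Moreover $h(-a,-n)=h(a,n)$. Hence
\[
Z=\bigl\{[n:w]\in\R P^3:\ a\cdot w\le h(a,n)\text{ for all }a\in\R^2\bigr\}
\]
is well defined, closed, and disjoint from the line $\Lambda=\{n=0\}$. Its sections by the planes through $\Lambda$ are the convex bodies with support functions $h(\cdot,n)$.

The projection from $[0:Ja]$ is $[n:w]\mapsto[n:a\cdot w]$. It maps $Z$ onto the set of $[n:s]$ with $-h(-a,n)\le s\le h(a,n)$. The complement of this set is the projectivization of the open convex cone $\{(n,s):s>h(a,n)\}$.

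By Theorem~\ref{thm:KN}, $Z$ contains a line. This line misses $\Lambda$, so it has the form $\{[n:L_\epsilon n]\}$ for a matrix $L_\epsilon$. Thus $a\cdot L_\epsilon n\le h(a,n)$ for all $a,n$. The $L_\epsilon$ stay bounded as $\epsilon\downarrow0$, and any limit point satisfies (iii).
\end{proof}

\section{Injective generating sequences for homogeneous measures}\label{sc:hom}

For $1<p\le2$ let $p'$ be the conjugate exponent, and put
\[
\omega(A)={\det}^-A+\dist(A,D)^{p'}.
\]
Let $\Gc_p$ be the set of $\nu\in\Pc_p$ that are supported in $D$ and satisfy $h([\nu])\le\int h\dd\nu$ for all quasiconvex $h$ with $|h|\le C(1+|\cdot|^p+\omega)$. For $2<p<\infty$ put $\Gc_p=\Gc_2\cap\Pc_p$.

Taking $h=\det^-$ shows that $[\nu]\in D$ for $\nu\in\Gc_p$. The set $\Gc_p$ is invariant under $\nu\mapsto R\nu S$ for $R,S\in D^\circ$. It is also invariant under the lamination $\nu\mapsto(1-t)\nu+t\delta_N$, where $0\le t\le1$, $N\in D$ and $N-[\nu]$ has rank one.

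\begin{proposition}\label{prop:hom}
Let $1<p\le2$ and let $\nu\in\Gc_p$ have barycenter $A\in D^\circ$. Then $\nu\in A\Hc_p$.
\end{proposition}

\begin{proof}
We may take $A=I$. Suppose that $\nu\notin\Hc_p$.

\step{1} The point $(\nu,\int|\cdot|^p\dd\nu)$ lies outside the weak* closure of the convex set
\[
\Bigl\{(\mu,t):\ \mu\in\Hc_p,\ t\ge\int|\cdot|^p\dd\mu\Bigr\}.
\]
The Hahn--Banach Theorem gives $f=\varphi+\lambda|\cdot|^p$, with $\varphi\in C_0(\R^{2\times2})$ and $\lambda\ge0$, such that
\begin{equation}\label{eq:sep}
\int f\dd\nu<F(I),\qquad\text{where}\quad F(B):=\inf_{\mu\in\Hc_p}\int f\dd(B\mu).
\end{equation}
After increasing $\lambda$ slightly and rescaling we may assume that $\lambda=1$. The function $F$ is upper semicontinuous, and $|B|^p-\|\varphi\|_\infty\le F(B)\le f(B)$.

Apply \eqref{eq:insert} to $v=B\chi$, where $\chi$ is a smooth diffeomorphic cell map with law $\mu$. This gives $F(B)\le\int F\dd(B\mu)$. By upper semicontinuity the inequality extends to all $\mu\in\Hc_p$. Since $\Hc_2\subset\Hc_p$,
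\begin{equation}\label{eq:jensen}
F(B)\le\text{the mean of }F(\nabla v)\qquad\text{for all $v$ and $B$ as in Lemma~\ref{lem:periodic}.}
\end{equation}
Only the values of $F$ in $D^\circ$ enter here. Simple laminates with both gradients in $D^\circ$ are admissible in \eqref{eq:jensen}, so Proposition~\ref{prop:geometry} applies.

From now on $F$ denotes the continuous extension from $D^\circ$ to $D$, which still satisfies $F\le f$. Subtracting the same affine function from $f$ and $F$ preserves \eqref{eq:sep} and \eqref{eq:jensen}. So we may assume that
\begin{equation}\label{eq:min}
F(a\otimes n)\ge0=F(0)\qquad\text{for all }a,n.
\end{equation}
Each $g\in\{f,F\}$ is the sum of $|\cdot|^p$, an affine function and a bounded continuous function. Thus $g\ge\frac12|\cdot|^p-C$, and for every $\epsilon>0$,
\begin{equation}\label{eq:uc}
|g(X)-g(Y)|\le\epsilon(1+|X|^p)+C_\epsilon|X-Y|^p.
\end{equation}

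\step{2} The envelope $(f+k\omega)^{qc}$ is an admissible test function for $\nu$. Its value at $I$ is therefore at most $\int f\dd\nu$. By the formula for the quasiconvex envelope \cite{Da}, there are Lipschitz maps $u_k$ such that $u_k-\id$ is $Q$-periodic and
\[
\int_Q\bigl(f(\nabla u_k)+k\,\omega(\nabla u_k)\bigr)\dd x\le\int f\dd\nu+\frac1k.
\]
The gradients $\nabla u_k$ are bounded in $L^p(Q)$, and $\int_Q\omega(\nabla u_k)\dd x\to0$.

Let $\delta>0$ be small and put $u=u_k$, where $k=k(\delta)\ge1/\delta$ will be chosen in Step~4. Use the singular value decomposition to write, measurably in $x$,
\begin{equation}\label{eq:svd}
\nabla u=c\otimes n+\kappa\,Jc\otimes Jn,\qquad|n|=1,\quad|\kappa|\le1.
\end{equation}
Then $\det^-\nabla u=\kappa^-|c|^2$ and $\dist(\nabla u,D)=\kappa^-|c|$.

Choose $\eta\in(0,1]$ with $\eta\int_Q|c|^2\dd x\le\delta$, and define
\[
\Phi(x,a)=\min_{b\in\R^2}\Bigl\{F(b\otimes n(x))+\frac{|a-b|^2}{2\delta}\Bigr\}+\eta|a|^2 .
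\]
The first term is the Moreau regularization of a convex function whose subgradients are bounded by $C(1+|a|^{p-1})$. Hence $\nabla_a\Phi$ is Lipschitz and strongly monotone in $a$, uniformly in $x$. Since $p\le2$, we also have
\begin{equation}\label{eq:Phi}
F(a\otimes n)-C\delta(1+|a|^p)\le\Phi(x,a)\le F(a\otimes n)+\eta|a|^2,\qquad|\nabla_a\Phi|\le C(1+|a|),
\end{equation}
with $C$ independent of $\delta$ and $k$. Finally, \eqref{eq:min} gives $\nabla_a\Phi(x,0)=0$.

\step{3} Put $G(x,a)=\kappa^+a+\delta\nabla_a\Phi(x,a)$ and consider the equation
\begin{equation}\label{eq:belt}
\nabla v\,Jn=J\,G(x,\nabla v\,n).
\end{equation}
In complex notation $\nabla v\,n=v_zn+v_{\bar z}\bar n$ and $\nabla v\,Jn=i(v_zn-v_{\bar z}\bar n)$. So \eqref{eq:belt} is equivalent to
\[
v_{\bar z}=H(x,v_z),\qquad H(x,\xi)=\frac n2\,(\id-G)\circ(\id+G)^{-1}(2n\xi).
\]
Because $G$ is Lipschitz and strongly monotone, $H(x,\cdot)$ has a Lipschitz constant $k_0<1$ that does not depend on $x$. The contraction $b\mapsto H(\cdot,1+\Sc b)$ therefore has a fixed point in $L^2(\R^2/\mathbb Z^2)$.

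This yields a solution $v$ of \eqref{eq:belt} such that $v(x)-Bx$ is periodic and $v_z$ has mean $1$. Thus $B-I$ is anticonformal, and $\det(B-I)=-\frac12|B-I|^2$. Since $H(x,0)=0$, we have $|v_{\bar z}|\le k_0|v_z|$. So \eqref{eq:jensen} applies to $v$.

\step{4} Write $a=\nabla v\,n$. By \eqref{eq:svd}, \eqref{eq:belt}, the convexity of $\Phi$ and Young's inequality,
\begin{align*}
\det(\nabla v-\nabla u)&=(a-c)\cdot\bigl(\kappa^+(a-c)+\kappa^-c+\delta\nabla_a\Phi(x,a)\bigr)\\
&\ge\kappa^+|a-c|^2+\delta\bigl(\Phi(x,a)-\Phi(x,c)\bigr)-\delta^2|a|^p-C_\delta\,\omega(\nabla u).
\end{align*}
The constant $C_\delta$ depends only on $\delta$ and $p$. Choose $k(\delta)$ so large that $C_\delta\int_Q\omega(\nabla u)\dd x\le\delta^2$. The left-hand side integrates to $\det(B-I)$. Using \eqref{eq:Phi} we obtain
\[
\tfrac12|B-I|^2+\int_Q\kappa^+|a-c|^2+\delta\int_QF(a\otimes n)\le\delta\int_QF(c\otimes n)+C\delta^2\Bigl(1+\int_Q|a|^p\Bigr).
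\]
By the coercivity of $F$, the field $a$ stays bounded in $L^p$ as $\delta\downarrow0$. It follows that
\begin{equation}\label{eq:three}
B\to I,\qquad\int_Q\kappa^+|a-c|^2\le C\delta,\qquad\int_Q\bigl(F(a\otimes n)-F(c\otimes n)\bigr)\le C\delta.
\end{equation}

\step{5} Let $M=c\otimes n+\kappa^+Jc\otimes Jn$. This field takes values in $D$, and $\|M-\nabla u\|_p\to0$. By \eqref{eq:Phi} and \eqref{eq:belt},
\[
\bigl\|\nabla v-a\otimes n-\kappa^+Ja\otimes Jn\bigr\|_p\le C\delta.
\]
On the set $\{\kappa^+>\sqrt\delta\}$, \eqref{eq:three} shows that the $L^p$-norms of $a-c$ and of $\nabla v-M$ tend to zero. On its complement, the $L^p$-norms of $\nabla v-a\otimes n$ and of $M-c\otimes n$ tend to zero. Applying \eqref{eq:uc} on each of the two sets gives
\[
\int_Q\bigl(F(\nabla v)-F(M)\bigr)=\int_Q\bigl(F(a\otimes n)-F(c\otimes n)\bigr)+o(1)\le o(1).
\]
Combining this with \eqref{eq:jensen}, with $F\le f$ and with \eqref{eq:uc} for $f$, we find
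\[
F(I)=\lim_{\delta\downarrow0}F(B)\le\limsup_{k\to\infty}\int_Qf(\nabla u_k)\dd x\le\int f\dd\nu.
\]
This contradicts \eqref{eq:sep}.
\end{proof}

Singular barycenters are reached by a small shift.

\begin{lemma}\label{lem:shift}
Let $1<p<\infty$ and $\nu\in\Gc_p$, and let $B_k\in D^\circ$ converge to $A=[\nu]$. Then for large $k$ there are $\nu^k\in\Gc_p$ with $[\nu^k]=B_k$ and $\nu^k\to\nu$ in $\Pc_p$.
\end{lemma}

\begin{proof}
If $A\in D^\circ$, take $\nu^k=B_kA^{-1}\nu$. Otherwise use the singular value decomposition to write $B_k=A_k+\sigma_kN_k$. Here $A_k\to A$, $\sigma_k\downarrow0$, the matrices $A_k$ and $N_k$ have rank one, $|N_k|=1$, and $A_k+N_k\in D^\circ$.

If $A\ne0$, then $A_k=R_kAS_k$ with $R_k,S_k\to I$, and we put $\mu^k=R_k\nu S_k$. If $A=0$, put $\mu^k=(1-|A_k|)\nu+|A_k|\delta_{A_k/|A_k|}$. In both cases $\nu^k=(1-\sigma_k)\mu^k+\sigma_k\delta_{A_k+N_k}$ has the required properties.
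\end{proof}

\section{Lipschitz generating sequences}\label{sc:trunc}

We next prove a version of the Lipschitz truncation of Acerbi and Fusco \cite{AcFu} in which the map is only reparametrized. For injective maps, the extension step in the proof is close to a theorem of Kovalev \cite{Ko}. Our argument also allows branch points. We write $\mathcal M$ for the Hardy--Littlewood maximal operator.

\begin{proposition}\label{prop:trunc}
Let $v$ be regular on a bounded domain $U$, with $\nabla v\in L^1(U)$. Let $\lambda>0$ and $O=\{\mathcal M(1_U|\nabla v|)>\lambda\}$. Then there is a homeomorphism $\chi$ of $\R^2$, equal to the identity outside $O$, with the following property. On the set $\{x\in U:\dist(x,\partial U)>C|O|^{1/2}\}$, the map $v^\lambda=v\circ\chi$ is defined and locally Lipschitz, and
\[
|\nabla v^\lambda|\le C\lambda,\qquad\det\nabla v^\lambda>0\qquad\text{a.e.}
\]
The constant $C$ is absolute.
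\end{proposition}

\begin{proof}
\step{1} Subdivide the Whitney squares of $O$ into a triangulation of $O$. Its angles are bounded below, and each triangle has diameter comparable to its distance from $\R^2\setminus O$. Let $z_i$ be the vertices and $r_i=\dist(z_i,\R^2\setminus O)$. These properties persist if each $z_i$ is moved within $B(z_i,cr_i)$, where $c$ is small.

Put $g=1_U|\nabla v|$, so that $\int_{B(z_i,Cr_i)}g\le C\lambda r_i^2$. Choose new vertices $z_i'\in B(z_i,cr_i)$ one after another such that
\[
\int_{B(z_i,Cr_i)}\frac{g(y)}{|y-z_i'|}\dd y\le C\lambda r_i,\qquad\int_{[z_l',z_i']}g\dd s\le C\lambda r_i\quad\text{for all neighbors with }l<i.
\]
This is possible by Chebyshev's inequality. Indeed, the average over $z_i'$ of the first integral is at most $C\lambda r_i$. The average of the second is controlled by the first integral at $z'_l$.

On each new edge contained in $U$, let $\tau$ be the $C^1$-diffeomorphism that fixes the endpoints and pulls back $(\lambda+g)\dd s$ to a constant multiple of arclength. Then $|(v\circ\tau)'|\le C\lambda$. On the other edges let $\tau=\id$.

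\step{2} Let $T\subset U$ be one of the closed triangles, and write $v=\Theta\circ\zeta$. The metric
\[
g_0=\bigl(|\Theta'\circ\zeta|^2+\epsilon\bigr)|\mathrm d\zeta|^2
\]
is smooth and has nonpositive curvature. It dominates the pullback of the Euclidean metric by $v$. For small $\epsilon$, the $g_0$-speed of $\tau$ on $\partial T$ is at most $C\lambda$.

We make $\partial T$ convex by a bounded conformal factor. For $i=1,2,3$ let $\rho_i=-m_i(s)t$, where $s$ is the coordinate along the $i$th edge and $t\ge0$ is the Euclidean distance from its line. Choose the smooth function $m_i>0$ so that $|\nabla\rho_i|_{g_0}=1$ on that edge. Put $\sigma=\sum_i\mathrm e^{N\rho_i}$, so that $0\le\sigma\le3$ on $T$.

Since $\nabla\rho_i\ne0$, we have $\Delta_{g_0}\sigma>0$ on $T$ for large $N$. On the $i$th edge, the $i$th term contributes $N$ to the outer normal derivative of $\sigma$. Near a corner, the term of the adjacent edge contributes at least $-\theta N$ for some fixed $\theta<1$, because the two edges are transversal. All other contributions are exponentially small. So the normal derivative tends to $+\infty$ uniformly as $N\to\infty$.

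For large $N$, the metric $g_1=\mathrm e^{2\sigma}g_0$ therefore has negative curvature near $T$, the edges are strictly convex, and the angles are less than $\pi$. By the Cartan--Hadamard Theorem \cite[II.4.1]{BH}, $(T,g_1)$ is a CAT(0) space. The geodesics from the Euclidean centroid $o$ cover $T\setminus\{o\}$ simply and reach the edges transversally. Hence
\[
\chi\bigl(o+s(y-o)\bigr)=\exp_o\bigl(s\exp_o^{-1}\tau(y)\bigr),\qquad y\in\partial T,\quad 0\le s\le1,
\]
defines a homeomorphism of $T$ that extends $\tau$. Its Jacobian is positive away from three segments.

Distance functions in a CAT(0) space are convex, so the diameter of $(T,g_1)$ is attained on $\partial T$. It is therefore at most $C\lambda\diam T$, which bounds the $g_1$-speed of $\chi$ in $s$. By the CAT(0) inequality, the speed in $y$ is at most $C\lambda s$. Thus $v\circ\chi$ is $C\lambda$-Lipschitz on $T$. Its Jacobian is positive a.e., because $v$ has only finitely many critical points in $T$.

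\step{3} Extend $\tau$ conically to the remaining triangles, and put $\chi=\id$ outside $O$. All triangles have diameter at most $C|O|^{1/2}$, so those that meet the set in the statement lie in $U$. For $y$ in such a triangle $T$,
\[
|v^\lambda(y)-v(y)|\le\diam v(T)\le C\lambda\dist(y,\R^2\setminus O).
\]
Moreover $|\nabla v|\le\lambda$ in $U\setminus O$. Hence the pointwise Lipschitz constant of $v^\lambda$ is at most $C\lambda$ everywhere in that set. Finally, $\nabla v^\lambda=\nabla v$ a.e.\ outside $O$.
\end{proof}

\begin{corollary}\label{cor:trunc}
Let $v_j$ be regular maps on $U$ whose gradients are bounded in $L^r$ for some $r>1$ and generate $\nu$. Suppose that $\nu$ satisfies (I) for some $1<p\le\infty$, and let $U'\Subset U$. For large $\lambda$, a subsequence of $(\nabla v_j^\lambda)_j$ generates a Young measure $\nu^\lambda$ on $U'$. If $p=\infty$, then $\nu^\lambda=\nu$ as soon as $\lambda$ exceeds a constant depending only on $\nu$. If $p<\infty$, then
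\[
\int_{U'}\mathrm d_p(\nu_x,\nu^\lambda_x)^p\dd x\to0\qquad\text{as }\lambda\to\infty.
\]
Moreover, $\Hc_2\cap\Pc_p\subset\Hc_p'$ for $2<p<\infty$.
\end{corollary}

\begin{proof}
By the weak type inequality, the sets $O_j$ of Proposition~\ref{prop:trunc} satisfy
\[
m(\lambda):=\limsup_{j\to\infty}|O_j|\le\frac C\lambda\int_U\int_{\{|A|\ge\lambda/2\}}|A|\dd\nu_x\dd x.
\]
If $p=\infty$, this vanishes for large $\lambda$. If $p<\infty$, then $\lambda^pm(\lambda)\to0$. A Young measure generated by the pairs $(\nabla v_j,\nabla v_j^\lambda)$ couples $\nu$ with $\nu^\lambda$, and it has mass at most $m(\lambda)$ off the diagonal. Since $|A|\le C\lambda$ on $\supp\nu_x^\lambda$, the convergence follows.

For the last assertion, apply this on a large disc to smooth diffeomorphic cell maps whose laws converge in $\Pc_2$ to a given $\mu\in\Pc_p$. The sets $O_j$ lie in squares that shrink to $\overline Q$ as $\lambda\to\infty$, uniformly in $j$. After a rescaling that tends to the identity, the truncated maps are therefore cell maps. A diagonal sequence of their laws converges to $\mu$ in $\Pc_p$.
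\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
By Iwaniec, Kovalev and Onninen \cite{IKO}, every element of $\Ac$ is a strong $W^{1,p}$-limit of smooth diffeomorphisms in $\Ac$. So any sequence in $\Ac$ may be replaced by such diffeomorphisms.

Assume (i). Then (IV) is clear. The measures $\nu^\lambda$ of Corollary~\ref{cor:trunc} are supported in $D$ and satisfy (III) with $p=\infty$. Along a sequence $\lambda\to\infty$ we have $\nu_x^\lambda\to\nu_x$ in $\Pc_p$ for a.e.\ $x\in U'$, where $U'\Subset\Omega$ is arbitrary. Passing to the limit in Jensen's inequality gives (III$^*$).

Now assume (ii), or assume (III) and (IV) with $p\ge2$. Then $\nu_x\in\Gc_p$ a.e.; in the second case this is because $\omega\le C|\cdot|^2$ for the exponent $2$. Choose diffeomorphisms $v_k\in\Ac$ with $\nabla v_k\to\nabla u$ in $L^p$ and a.e. By Proposition~\ref{prop:hom} and Corollary~\ref{cor:trunc}, every element of $\Gc_p$ with barycenter $B\in D^\circ$ lies in $B\Hc_p'$. Lemma~\ref{lem:shift} then gives $\mathrm d_p(\nu_x,\nabla v_k(x)\Hc_p')\to0$ a.e. The maps provided by Lemma~\ref{lem:insert} belong to $\Ac$, and their gradients are $p$-equiintegrable and generate $\nu$.
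\end{proof}

\section{Orientation-preserving generating sequences}\label{sc:plane}

For Theorem~\ref{thm:main} it remains to approximate the underlying deformation. This is where (V) enters.

\begin{proposition}\label{prop:base}
Let $u\in W^{1,2}(\Omega;\R^2)$ be sense-preserving with $\det\nabla u\ge0$ a.e., and let $U\Subset\Omega$ be a smooth domain. Then there are regular maps $v_k$ on $U$ with $\nabla v_k\to\nabla u$ in $L^2(U)$.
\end{proposition}

\begin{proof}
\step{1} Write $\nabla u$ as in \eqref{eq:svd}, now with $0\le\kappa\le1$. Where $\nabla u=0$ choose $\kappa=1$. For $\delta\in(0,1)$ consider the equation
\[
\nabla v\,Jn=(\kappa+\delta)J\nabla v\,n\quad\text{in }U,\qquad\text{that is,}\qquad v_{\bar z}=\beta v_z,\quad\beta=n^2\,\frac{1-\kappa-\delta}{1+\kappa+\delta}.
\]
We solve it with $v=u+\phi$ and $\nabla\phi\in L^2(\R^2)$, by applying the contraction principle to
\begin{equation}\label{eq:fix}
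\phi_{\bar z}=1_U\bigl(\beta(u_z+\Sc\phi_{\bar z})-u_{\bar z}\bigr).
\end{equation}
Put $a=\nabla v\,n$. In $U$ we have $\nabla\phi\,n=a-c$ and $\nabla\phi\,Jn=J(\kappa(a-c)+\delta a)$. Outside $\overline U$ the map $\phi$ is holomorphic. Therefore
\[
0=\int_{\R^2}\det\nabla\phi=\frac12\int_{\R^2\setminus U}|\nabla\phi|^2+\int_U\kappa|a-c|^2+\delta\int_Ua\cdot(a-c).
\]
It follows that $\|a\|_2\le\|c\|_2$, and that the first two terms on the right are $O(\delta)$.

Let $\nabla\psi$ be a row of a weak limit point of $\nabla\phi$ as $\delta\downarrow0$. Then $\nabla\psi$ vanishes outside $U\cap\{\kappa=0\}$, and it is parallel to $n$ on this set. Consequently, almost everywhere,
\begin{equation}\label{eq:psi}
\nabla u\,J\nabla\psi=0\ \text{ in }U,\qquad\nabla\psi=0\ \text{ outside }U\cap\{\nabla u\ne0\}.
\end{equation}
We show in Step~2 that $\nabla\psi=0$. Then $a\rightharpoonup c$, and the norm bound gives $a\to c$. Hence $\nabla v\to\nabla u$ in $L^2(U)$.

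For fixed $\delta$, replacing $1_U\beta$ in \eqref{eq:fix} by a mollification changes $\nabla v$ arbitrarily little in $L^2$. The new map is regular or constant, and a constant may be replaced by $\epsilon z$.

\step{2} The function $\psi$ is constant on each of the finitely many components of $\R^2\setminus\overline U$. We call the bounded components \emph{holes}. For a.e.\ $t$, the set $\{\psi>t\}$ or its complement is bounded and has finite perimeter. By \cite{ACMM}, its essential boundary $\partial^*\{\psi>t\}$ is, up to a set of length zero, a countable union of rectifiable Jordan curves. These curves lie in $\overline U$.

Let $u_\epsilon$ be mollifications of $u$, and let $\partial_s$ denote the tangential derivative. The coarea formula and \eqref{eq:psi} give
\[
\int_\R\int_{\partial^*\{\psi>t\}}|\partial_su_\epsilon|\dd s\dd t=\int_U|\nabla u_\epsilon\,J\nabla\psi|\dd x\to0.
\]
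Since $u_\epsilon\to u$ uniformly on $\overline U$, the map $u$ is constant on each of the curves, for a.e.\ $t$. Let $Y$ be the set of all these constants. We claim that $Y$ is countable.

Suppose that $V\Subset\Omega$ is open and $u(\partial V)$ is finite. Then the degree vanishes outside $u(\partial V)$. Since $u$ is sense-preserving, $u(\overline V)=u(\partial V)$.

If a curve encloses no hole, its interior lies in $\overline U$, so $u$ is constant on that interior. Only countably many values can be taken on sets with interior points. Next suppose that two curves with different values enclose the same nonempty set of holes. Then they are disjoint and nested, and the closed annulus between them lies in $\overline U$. The image of this annulus would consist of exactly two points, which is impossible. This proves the claim.

By the coarea formula, $\nabla\psi=0$ a.e.\ outside $u^{-1}(Y)$. On $u^{-1}(Y)$ we have $\nabla u=0$ a.e., so $\nabla\psi=0$ there as well by \eqref{eq:psi}.
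\end{proof}

\begin{proof}[Proof of ``(ii) $\Rightarrow$ (i)'' in Theorem~\ref{thm:main}]
We have $\nu_x\in\Gc_2$ a.e., and in particular $\det\nabla u\ge0$. Let $U'\Subset U\Subset\Omega$ be smooth domains. Take $v_k$ from Proposition~\ref{prop:base}, with $\nabla v_k\to\nabla u$ also a.e. Lemma~\ref{lem:shift} and Proposition~\ref{prop:hom} give $\mathrm d_2(\nu_x,\nabla v_k(x)\Hc_2)\to0$ a.e. By Lemma~\ref{lem:insert}, the restriction of $\nu$ to $U$ is generated by regular maps with $L^2$-bounded gradients.

By Corollary~\ref{cor:trunc}, the restriction of $\nu$ to $U'$ is then generated by orientation-preserving maps $w_j$ with $p$-equiintegrable gradients. For $p=\infty$ the gradients are instead bounded by a constant that depends only on $\nu$.

Since $\Omega$ is Lipschitz, there is a smooth compactly supported vector field that points uniformly inward along $\partial\Omega$. Its flow satisfies $X_t(\overline\Omega)\subset\Omega$ for small $t>0$, and $X_t\to\id$ in $C^1$ as $t\downarrow0$. Choose $U'\supset X_t(\overline\Omega)$. The maps $w_j\circ X_t$ are orientation-preserving in $\Omega$, and their gradients generate $(\nu_{X_t(x)}\nabla X_t(x))_x$. As $t\downarrow0$ these measures converge weakly* to $\nu$, with convergence of the integrals in (I) if $p<\infty$. A diagonal sequence has the required properties.
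\end{proof}

\section{Rigidity in higher dimensions}\label{sc:space}

We now prove Theorem~\ref{thm:space}. The periodic map below is not sense-preserving, because its first component has closed level curves in the $(x_1,x_2)$-plane. The point of the proof is that no other generating sequence can avoid this defect.

Let $n_1,n_2,n_3$ be unit vectors in the span of $e_1,e_2$, with $n_1+n_2+n_3=0$ and $n_1\times n_2=\sqrt3/2$. In this section $\times$ involves only the first two coordinates. For $g\in\R^3$ let $M(g)$ be the matrix with rows
\[
(\tfrac12-g_1)n_1+(g_2-\tfrac12)n_2,\qquad-g_3n_3,\qquad e_3+g_1n_1,\qquad e_4,\ \dots,\ e_d.
\]
Then $\det M(g)=\frac{\sqrt3}2\,g_3(1-g_1-g_2)$. Put
\[
K=M\bigl(\{0,1\}^3\setminus\{(1,1,1)\}\bigr)\subset D,\qquad c=(\tfrac38,\tfrac38,\tfrac14).
\]

Let $g_i(x)=1$ if $n_i\cdot x\in(0,c_i)+\mathbb Z$, and $g_i(x)=0$ otherwise. Since $\sum n_i=0$ and $\sum c_i=1$, the value $(1,1,1)$ never occurs. So $M(g(x))$ is a periodic gradient with values in $K$ and mean $M(c)\in D^\circ$. We prove the theorem with $M(c)$ in place of the identity matrix. Left multiplication by $M(c)^{-1}$ then gives the stated form.

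For a matrix $A$ with rows $A_i$ put
\[
V_1=A_3-e_3,\qquad V_2=A_1+V_1-\tfrac12(n_1-n_2),\qquad V_3=-A_2,\qquad\gamma_i(A)=V_i\cdot n_i.
\]
For $A=M(g)$ we have $V_i=g_in_i$ and $\gamma(A)=g$. In particular, if a field $M(g(x))$ on $\R^d$ is a gradient, then each $g_i$ depends only on $n_i\cdot x$.

The first lemma uses an idea of Pedregal and \v Sver\'ak \cite{PS}.

\begin{lemma}\label{lem:hull}
Let $\mu$ be a probability measure on $K$ that satisfies Jensen's inequality for all quasiconvex functions of quadratic growth. Then $[\mu]\in M(\Sigma)$, where
\[
\Sigma=\{g\in[0,1]^3:\ g_1+g_2+g_3\le1\ \text{ or }\ g_1g_2g_3=0\}.
\]
\end{lemma}

\begin{proof}
Suppose that $[\mu]=M(\bar g)$ with $\bar g\notin\Sigma$. Put $\pi_i=\bar g_i/\sum_l\bar g_l$, so that $0<\pi_i<\bar g_i$. Define the symmetric $2\times2$ matrix
\[
T(A)=\sum_it_i\,n_i\otimes n_i,\qquad t_i=\frac{\gamma_i(A)-\pi_i}{\pi_i(1-\pi_i)}.
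\]
Its determinant is $\frac34(t_1t_2+t_2t_3+t_3t_1)$. The matrix $\overline T=T([\mu])$ is positive definite.

At $M(1,1,0)$ we have $\sum1/t_i=\pi_1+\pi_2-(1-\pi_3)=0$, so $T$ is singular. The same holds at $M(1,0,1)$ and $M(0,1,1)$. Since $T$ increases with each $\gamma_i$, it is nowhere positive definite on $K$.

Let $P(T)=\det T$ if $T$ is positive definite, and $P(T)=0$ otherwise. \v Sver\'ak \cite{Sv1} proved that the mean of $P(\overline T+\nabla^2\phi)$ is at least $P(\overline T)$ for every periodic $\phi\in W^{2,2}_{\rm loc}(\R^2)$.

Let $A=[\mu]+\nabla\varphi$ with $\varphi$ smooth and periodic, and restrict to a plane on which $x_3,\dots,x_d$ are constant. At a frequency with direction $\xi$, $|\xi|=1$, the planar part of $\widehat{V_i}$ is parallel to $\xi$. Hence
\[
|\widehat{\gamma_i}|\,|n_i\otimes n_i-\xi\otimes\xi|=\sqrt2\,|\widehat{\gamma_i}|\,|\xi\times n_i|\le\sqrt2\,|\widehat{V_i}\times n_i|.
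\]
So $T(A)=\overline T+\nabla^2\phi+R$ with $\phi$ periodic and $\|R\|_2^2\le C\sum_i\|V_i\times n_i\|_2^2$. We also have $|P(T)-P(T-R)|\le C|R|(|T|+|R|)$. Therefore, for each $\epsilon>0$ and a suitable $C_\epsilon$, the function
\[
h_\epsilon=P(T)+\epsilon|T|^2+C_\epsilon\sum_i|V_i\times n_i|^2
\]
satisfies $h_\epsilon^{qc}([\mu])\ge P(\overline T)$. This gives $0<P(\overline T)\le\int h_\epsilon\dd\mu\le C\epsilon$, which is false for small $\epsilon$.
\end{proof}

For the rest of this section fix $\delta=1/30$.

\begin{lemma}\label{lem:profile}
Let $v\colon\R^d\to\R^d$ be Lipschitz and sense-preserving, with $\nabla v=M(g)$ and $g\in\Sigma$ a.e. Suppose that the mean of $g$ is within $\delta$ of $c$ on every closed ball of radius at least $2$ that contains the origin. Then $g_1+g_2+g_3\le1$ a.e.
\end{lemma}

\begin{proof}
Regard $g_i$ as a function of $\theta_i=n_i\cdot x$, and recall that $\theta_1+\theta_2+\theta_3=0$.

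\step{1} We show that $g_1\le\frac12$ a.e.\ or $g_2\le\frac12$ a.e. We have $v_1=f_1(\theta_1)+f_2(\theta_2)$, where $f_1'=\frac12-g_1$ and $f_2'=g_2-\frac12$. Take means over the balls with center $\pm rn_i$ and radius $r\to\infty$. They show that each of $g_1,g_2$ is less than $\frac12$ on a subset of positive measure of every half-line.

Suppose that both functions exceed $\frac12$ on sets of positive measure. Then each of $f_1,f_2$ has an increase that is followed by a decrease. So there are compact intervals $I_i$ on which the maximum of $f_i$ is larger than both endpoint values. Let
\[
U=\{\theta_1\in\operatorname{int}I_1,\ \theta_2\in\operatorname{int}I_2,\ |x_l|<R\text{ for }l\ge3\}.
\]
Let $x^*\in U$ maximize $v_1$, with $x_l^*=0$ for $l\ge3$. For large $R$, the ray $v(x^*)+[0,\infty)e_1$ misses $v(\partial U)$. Indeed, $v_1<v_1(x^*)$ on the lateral faces, and $v_l\ne v_l(x^*)$ on the faces $|x_l|=R$. Thus $\deg(v,U,v(x^*))=0$, which contradicts the assumption that $v$ is sense-preserving.

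\step{2} By symmetry we may assume that $g_1\le\frac12$. The mean of $g_i$ over $B(0,r)$ is a one-dimensional average with an even weight that does not depend on $i$. A fixed translation of $g_i$ changes this average by $o(1)$ as $r\to\infty$.

Suppose that $g_3>\frac12$ on a set of positive measure. For a.e.\ $\theta_3$ in this set, the condition $g\in\Sigma$ gives
\[
g_2(-\theta-\theta_3)\le1-2g_1(\theta)\qquad\text{for a.e.\ }\theta.
\]
This is clear where $g_1g_2=0$, and elsewhere $g_2\le\frac12-g_1$. Averaging yields $\frac98-3\delta\le1$, which is false. So $g_3\le\frac12$ a.e.

Suppose next that $g_2>\frac12$ on a set of positive measure. In the same way we get $g_3(-\theta-\theta_2)\le\frac12-g_1(\theta)$ for a.e.\ $\theta$, using $g_3\le\frac12$ where $g_1=0$. Averaging yields $\frac58-2\delta\le\frac12$, which is false again.

Hence $g\in\Sigma\cap[0,\frac12]^3$ a.e., and $\sum g_i\le1$ on this set.
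\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Suppose that the maps $u_j$ are sense-preserving, that $u_j\rightharpoonup M(c)x$ in $W^{1,p}$, and that $\dist(\nabla u_j,K)\to0$ in measure. Fix $q\in(d-1,p)$, so that $q>2$. Then $\epsilon_j:=\dist(\nabla u_j,K)^q$ tends to zero in $L^1$. After translating and rescaling we may assume that $\Omega\supset[-3,4]^d$. Put $Q_0=[0,1]^d$.

\step{1} With $H_i=V_i-c_in_i$ define the null Lagrangian
\[
\Psi(A)=\sum_{i<l}\frac{H_i\times H_l}{n_i\times n_l}+\frac12\sum_iH_i\cdot n_i.
\]
It is quadratic, so it is weakly continuous along sequences bounded in $W^{1,q}$. In particular,
\begin{equation}\label{eq:zero}
\int_{Q_0}\Psi(\nabla u_j)\dd x\to\Psi(M(c))=0.
\end{equation}
If $s:=\sum g_i-1$ lies in $[-1,0]$, then
\begin{equation}\label{eq:neg}
\Psi(M(g))=\tfrac12\bigl(s^2+s-|g-c|^2\bigr)\le-\tfrac12|g-c|^2.
\end{equation}

\step{2} Consider closed balls of radius at most $1$ that meet $Q_0$. Call such a ball \emph{active} if the mean of $\gamma(\nabla u_j)$ over it has distance at least $\delta$ from $c$. By weak convergence, the supremum of the radii of active balls tends to zero as $j\to\infty$.

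A closed dyadic cube $P\subset Q_0$ of side $\ell(P)$ is \emph{marked} if it meets an active ball of radius at least $\ell(P)$. Let $\mathcal Q_j$ be the family of maximal marked cubes. They cover every Lebesgue point in $Q_0$ at which $|\gamma(\nabla u_j)-c|>\delta$. So they cover $Q_0$ up to a set of measure $o(1)$.

Let $j$ be large and $P\in\mathcal Q_j$. By maximality, $P$ meets no active ball of radius at least $2\ell(P)$. Fix an active ball $B_P$ that meets $P$ and has radius in $[\ell(P),2\ell(P))$.

Call $P\in\mathcal Q_j$ \emph{good} if the mean of $\epsilon_j$ is at most $\|\epsilon_j\|_1^{1/2}$ on every concentric ball with radius in $[\ell(P),1]$. By the maximal inequality, the other cubes have total measure $o(1)$.

\step{3} Choose one good cube $P_j$ for each $j$ in a subsequence. Rescale domain and target by the same factor so that $P_j$ becomes the unit cube centered at the origin, and subtract constants. Along a further subsequence the rescaled maps converge weakly in $W^{1,q}_{\rm loc}(\R^d)$ to a map $v$, and their gradients generate a Young measure supported in $K$.

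By (III) and Lemma~\ref{lem:hull}, $\nabla v=M(g)$ with $g\in\Sigma$ a.e. By Lemma~\ref{lem:sense}, $v$ is sense-preserving. By Step~2, it satisfies the remaining hypothesis of Lemma~\ref{lem:profile}. Thus \eqref{eq:neg} holds a.e.\ in $\R^d$. Furthermore, $|g-c|^2$ has mean at least $\delta^2$ on the limit of the rescaled balls $B_{P_j}$.

The weak continuity of $\Psi$ now gives the following two facts, uniformly over good cubes $P\in\mathcal Q_j$ as $j\to\infty$, with a constant $\kappa=\kappa(d)>0$:
\begin{itemize}
\item[(a)] The mean of $\Psi(\nabla u_j)$ over $P$ is at most $o(1)$.
\item[(b)] Its mean is at most $-\kappa$ over some dyadic cube $P'$ of side $\ell(P)$ that meets $B_P$.
\end{itemize}

\step{4} All dyadic cubes in $Q_0$ of side $\ell(P)$ that meet $B_P$ are marked. Call $P\in\mathcal Q_j$ \emph{dominant} if all of them belong to $\mathcal Q_j$. If $P$ is not dominant, then some cube of $\mathcal Q_j$ with at least twice its side length lies within distance $4\ell(P)$. Iterating, we see that every cube of $\mathcal Q_j$ lies in a fixed dilate of a dominant one. So the dominant cubes have total measure at least $1/C$.

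Discard those that are not good, and those for which $B_P$ is not contained in the interior of $Q_0$. This removes a set of measure $o(1)$. For each remaining $P$, the cube $P'$ from (b) belongs to $\mathcal Q_j$, and each $P'$ arises from boundedly many $P$. Hence the cubes of $\mathcal Q_j$ on which $\Psi(\nabla u_j)$ has mean at most $-\kappa$ have total measure at least $1/C$.

By (a) and the equiintegrability of $\Psi(\nabla u_j)$, the rest of $Q_0$ contributes at most $o(1)$ to the integral. So $\int_{Q_0}\Psi(\nabla u_j)\dd x\le-\kappa/C+o(1)$, which contradicts \eqref{eq:zero}.

The law of the periodic gradient is generated by its rescalings, and so it satisfies all the listed conditions. The final assertion of the theorem follows from what we have just proved and from Lemma~\ref{lem:sense}.
\end{proof}

\section{Relaxation under the orientation constraint}\label{sc:relax}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
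If $u$ is not sense-preserving, then by Lemma~\ref{lem:sense} there is no admissible sequence. Suppose that $u$ is sense-preserving. Since $p\ge2$, the integrand $f+k\det^-$ has $p$-growth. By the classical relaxation theorem \cite{AcFu,Da}, its unconstrained relaxation is $\int_\Omega f_k(x,\nabla u)\dd x$. It agrees with $f$ along admissible sequences, so the lower bound follows by monotone convergence.

For the upper bound assume that $E:=\int_\Omega\sup_kf_k(x,\nabla u)\dd x$ is finite. Choose $w_k\to u$ in $L^p$ with
\[
\int_\Omega\bigl(f(x,\nabla w_k)+k\,{\det}^-\nabla w_k\bigr)\dd x\le E+\frac1k.
\]
A subsequence of $(\nabla w_k)$ generates a Young measure $\nu$ that satisfies (I)--(V) and $\int_\Omega\int f\dd\nu_x\dd x\le E$. Theorem~\ref{thm:main} provides orientation-preserving maps $u_j\rightharpoonup u$ whose gradients are $p$-equiintegrable and generate $\nu$. Their energies converge to $\int_\Omega\int f\dd\nu_x\dd x$.
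\end{proof}

\section{Remarks on the exponent and the dimension}\label{sc:remarks}

\subsection{Injectivity below the dimension}
For $1<p<2$, Theorem~\ref{thm:homeo} shows how much of the flexibility found in \cite{KRW} survives for injective maps. The polyconvex functions $(t-\det A)^+$ are bounded on $D$, so they are admissible in (III$^*$). Letting $t\to\infty$ gives
\[
0\le\int\det A\dd\nu_x(A)\le\det\nabla u(x).
\]
Thus the microscopic volume can be smaller than the macroscopic one, as in cavitation, but it cannot be larger. The measures of \cite{KRW} are subject to no such restriction.

\subsection{Weak and strict constraints}
For $1<p<d$, the constraints $\det\nabla u_j\ge0$ and $\det\nabla u_j>0$ produce the same Young measures \cite{KRW}. For $d=2\le p$, Theorem~\ref{thm:main} shows that they differ only through the global condition (V). For $3\le d\le p$, Theorem~\ref{thm:space} shows that they differ already for homogeneous measures.

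In the last case Theorem~\ref{thm:relax} fails too. For $f=\dist(\cdot,K)^p$ all the envelopes $f_k$ vanish at $I$, while the constrained relaxed energy of the identity is positive. We have not found a characterization for $d\ge3$. Any such characterization must go beyond Jensen's inequality for globally quasiconvex functions, whatever their growth.

\end{document}
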